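\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{construct}[defi]{Construction}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{nota}[defi]{Notation}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CycSp}{\mathrm{CycSp}}
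\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator*{\colim}{colim}

\title[Dualisability of cyclotomic spectra and their module categories]{Dualisability of cyclotomic spectra \\ and their module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Efimov has proved that the $\infty$-category of localising motives, the source of topological Hochschild homology, is dualisable. We settle the corresponding question for its target. The $\infty$-category of cyclotomic spectra is not dualisable, in either the Nikolaus--Scholze or the genuine sense, and the former contains no non-zero colimit of a sequence of compact morphisms. More generally, we determine all cyclotomic rings $A$ whose modules form a dualisable $\infty$-category. After $p$-completion, the condition is that $(A^{tC_p})^{tC_p}$ vanishes, and for commutative $A$ it implies local rigidity. For instance, it holds for $\THH(\Z)$ and fails for $\THH(MU)$. Over $\Fp$ with the trivial cyclotomic structure, the modules form a dualisable $\infty$-category which is not compactly generated.
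\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{Efi25}, Efimov has proved that the $\infty$-category of localising motives is rigid, and hence dualisable; by a later theorem of Ramzi \cite{Ram26}, it is \emph{not} compactly generated. Topological Hochschild homology is a colimit-preserving symmetric monoidal functor from localising motives to the $\infty$-category $\CycSp$ of cyclotomic spectra. This raises the question of whether $\CycSp$ is dualisable as well.

A presentable stable $\infty$-category is \emph{dualisable} when it is a retract of a compactly generated one. These are the $\infty$-categories to which localising invariants extend \cite{Efi24}. Their multiplicative counterparts are the \emph{locally rigid} $\infty$-categories, which embed fully faithfully into rigid ones \cite{Ram24b}. For example, chain complexes with a circle action form a locally rigid $\infty$-category, and its rigidification is the target of the refined negative cyclic homology of \cite{Efi25}. It is natural to ask how much of this survives when the cyclotomic Frobenius is added.

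In \cite{NS18}, Nikolaus and Scholze have described $\CycSp$ as a lax equaliser, and deduced that it is presentable. The difficulty in going further is that only one of the two functors in this lax equaliser preserves colimits. Some finiteness properties are nevertheless known. Clausen, Mathew, and Morrow have shown in \cite{CMM21} that $\TC/p$ preserves colimits of \emph{connective} cyclotomic spectra. Burklund, Hahn, Levy, and Schlank remark in \cite[\S 2.4]{BHLS23} that cyclotomic spectra have very few compact objects, and prove that a $p$-complete cyclotomic spectrum is \emph{almost} compact whenever its underlying spectrum is. These results neither imply nor exclude dualisability, because a dualisable $\infty$-category need not have any non-zero compact object. As far as we know, the question has not been answered before.

We answer it for the modules over an arbitrary \emph{cyclotomic ring}, i.e., an $\mathbb{E}_1$-algebra in $\CycSp$.

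\begin{theorem*}
Let $A$ be a cyclotomic ring. The $\infty$-category of cyclotomic $A$-modules is dualisable if and only if $(A^{tC_p})^{tC_p}=0$ for every prime $p$, and $A^{tC_p}=0$ for all but finitely many primes $p$.

The $\infty$-category of $p$-complete cyclotomic $A$-modules is dualisable if and only if the $p$-completion of $(A^{tC_p})^{tC_p}$ vanishes.

In both cases, when $A$ is commutative, dualisability is equivalent to local rigidity.
\end{theorem*}

Thus the answer depends only on the circle action on $A$, and not on its Frobenius. For the sphere spectrum, dualisability fails in the strongest possible way.

\begin{theorem*}
In $\CycSp$, and in its $p$-complete version, every sequence of compact morphisms has colimit zero. In particular, zero is the only compact object, and every strongly continuous functor from a dualisable $\infty$-category to either of them is zero.
\end{theorem*}

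The criterion is sensitive to chromatic height, and it is satisfied in the case relevant to arithmetic geometry.

\begin{theorem*}
The $\infty$-category of $p$-complete cyclotomic $\THH(R)$-modules is locally rigid for every $\mathbb{E}_\infty$-algebra $R$ over $\Z$. It is not dualisable for any connective $\mathbb{E}_\infty$-ring $R$ with $L_{K(2)}R\neq 0$.

The $\infty$-category of cyclotomic $\Fp^{\triv}$-modules is locally rigid, but not compactly generated.
\end{theorem*}

Both directions of the criterion come from the Euler class $a\colon S^0\to S^\lambda$ of the standard character. The Tate construction inverts $a$, whereas it turns the Euler class of the $p$-th power of $\lambda$ into $a$ itself. A tower formed from the latter Euler class has limit zero, but becomes constant after \emph{two} Tate constructions. We show that a sequence of compact morphisms cannot detect this tower, nor either of its two Tate constructions. Conversely, when the double Tate construction vanishes, $a$ is nilpotent on the first one. We use this to exhaust a generator by explicit compact morphisms, although the objects involved need not be compact.

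Genuine cyclotomic spectra agree with those of Nikolaus and Scholze when they are bounded below. One might therefore suspect that the failure of dualisability is an artefact of the lax equaliser on unbounded objects. A separate argument shows that it is not.

\begin{theorem*}
The $\infty$-categories of genuine cyclotomic spectra and of genuine $p$-cyclotomic spectra are not dualisable.
\end{theorem*}

We do not obtain a criterion for modules in the genuine setting.

The paper is arranged in the following way. Section~\ref{sec:modules} recalls compact and trace-class morphisms, and describes cyclotomic modules as a lax equaliser. Section~\ref{sec:compact} contains the main arguments: two constraints on compact morphisms, and a construction of them. In Section~\ref{sec:results}, we deduce the criterion and apply it to the examples above. Section~\ref{sec:genuine} treats genuine cyclotomic spectra.

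\section{Cyclotomic modules}
\label{sec:modules}

\subsection{Preliminaries on dualisable \texorpdfstring{$\infty$}{infinity}-categories}

A functor between presentable stable $\infty$-categories is \emph{continuous} if it preserves colimits, and \emph{strongly continuous} if moreover its right adjoint is continuous. We write $\map(X,Y)$ for the mapping spectrum and $[X,Y]$ for its $\pi_0$.

\begin{defi}
A morphism $f\colon X\to Y$ is \emph{compact} if, for every filtered diagram $(Z_\alpha)$ and every $g\colon Y\to\colim Z_\alpha$, the composite $gf$ factors through some $Z_\alpha$. A \emph{compact sequence} is a sequence $P_0\to P_1\to\cdots$ of compact morphisms. An object is \emph{exhaustible} if it is the colimit of a compact sequence.
\end{defi}

Compact morphisms form a two-sided ideal, and by adjunction they are preserved by strongly continuous functors. We use the following characterisation, due to Lurie, Clausen, and Efimov. See \cite[Theorem 2.2.15]{KNP24}, \cite[Theorem 2.39]{Ram24a}, and \cite[\S\S 1--2]{Efi24}; condition (4) is from the last of these.

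\begin{theorem}
\label{thm:dualisable}
For a presentable stable $\infty$-category $\calC$, the following are equivalent.
\begin{enumerate}
\item $\calC$ is dualisable.
\item $\calC$ is generated under colimits by exhaustible objects.
\item The functor $\colim\colon\Ind(\calC)\to\calC$ has a left adjoint $\hat y$.
\item The functor $\calC\otimes-$ preserves fully faithful continuous functors between presentable stable $\infty$-categories.
\end{enumerate}
Suppose that these conditions hold. If $\hat y(Y)$ is the ind-object $(Y_\alpha)$, then $Y\simeq\colim Y_\alpha$, and a morphism to $Y$ is compact exactly when it factors through some $Y_\alpha$. For a compact sequence $(P_n)$, the ind-object $\hat y(\colim P_n)$ is $(P_n)$.
\end{theorem}

\begin{defi}
Let $\calC$ be presentably symmetric monoidal and stable. A morphism $f\colon X\to Y$ is \emph{trace-class} if there are an object $Q$ and morphisms $c\colon\one\to Q\otimes Y$ and $e\colon X\otimes Q\to\one$ with $f\simeq(e\otimes\id)(\id\otimes c)$. We call $\calC$ \emph{locally rigid} if it is dualisable and every compact morphism is trace-class.
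\end{defi}

One may always take $Q=X^\vee:=\underline{\hom}(X,\one)$, and the trace-class morphisms form an additive two-sided ideal. For other descriptions of local rigidity, see \cite[\S 4]{Ram24b} and \cite{KNP24}. We include a proof of the following standard criterion.

\begin{lemma}
\label{lem:locrig}
Suppose that $\calC$ is generated under colimits by colimits of sequences $(P_n)$ whose transition morphisms are both compact and trace-class. Then $\calC$ is locally rigid.
\end{lemma}

\begin{proof}
It is dualisable by Theorem~\ref{thm:dualisable}. Fix $X$, and let $\Psi(Y)$ be the cofibre of $\map(\one,X^\vee\otimes Y)\to\map(X,Y)$. A morphism $X\to Y$ is trace-class exactly when its class in $\pi_0\Psi(Y)$ vanishes.

If $Y\to Y'$ is trace-class, then $c$ and $e$ give a morphism
\[\underline{\hom}(X,Y)\to\underline{\hom}(X,Y)\otimes Q\otimes Y'\to X^\vee\otimes Y'.\]
In the homotopy category, this is a diagonal filler for the naturality square of $X^\vee\otimes-\to\underline{\hom}(X,-)$. Hence $\colim\Psi(P_n)=0$ for each of the given sequences. Extend $\Psi$ to $\Ind(\calC)$ by filtered colimits. Then $\Psi\hat y$ is continuous and vanishes on generators, so it is zero. The class of a compact morphism $X\to Y$ lifts to $\pi_0\Psi\hat y(Y)$, and therefore vanishes.
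\end{proof}

\subsection{Tate constructions, cyclotomic rings, and their modules}

\begin{nota}
We treat two settings at once.
\begin{enumerate}
\item[$\bullet$] In the \emph{integral setting}, $\calS=\Sp$, $\Pi$ is any set of primes, and $V=\Sph$.
\item[$\bullet$] In the \emph{$p$-complete setting}, $\calS=\Sp^\wedge_p$, $\Pi=\{p\}$, and $V=\Sph/p$. Colimits, tensor products, and Tate constructions are $p$-completed, and $\Sph$ denotes the unit.
\end{enumerate}
In both cases, $V$ is a dualisable compact generator of $\calS$.

Let $\T$ be the circle group. We write $\map_\T$ for mapping spectra in $\calS^{B\T}$, and $D$ for duals. An object of $\calS^{B\T}$ is \emph{finite} if its underlying object lies in the thick subcategory generated by $\Sph$. Objects of $\calS$ are given the trivial action.

Let $\lambda$ be the standard complex character of $\T$, let $S(j\lambda)$ be the unit sphere in $j\lambda$, and let $a\colon S^0\to S^\lambda$ be the Euler class. The map $a$ is non-equivariantly null, and $\colim_jS(j\lambda)_+\simeq\Sph$ in $\calS^{B\T}$. Since $U(2)$ is connected, the symmetry of $S^\lambda\otimes S^\lambda$ is equivariantly homotopic to the identity. We therefore identify $S^{m\lambda}\otimes S^{n\lambda}$ with $S^{(m+n)\lambda}$ for $m,n\in\Z$.

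For $p\in\Pi$, let $\rho_p\colon\T\to\T$ be the $p$-th power map, which identifies $\T/C_p$ with $\T$. The Tate construction is then an exact, accessible, lax symmetric monoidal functor
\[t_p\colon\calS^{B\T}\to\calS^{B\T},\qquad t_pY=Y^{tC_p},\]
by \cite[\S I.3]{NS18}. The maps $\eta_W\colon W\to(\rho_p^*W)^{hC_p}\to t_p\rho_p^*W$ form a symmetric monoidal natural transformation.
\end{nota}

\begin{lemma}
\label{lem:tate}
Let $Y\in\calS^{B\T}$ and $p\in\Pi$.
\begin{enumerate}
\item The functor $t_p$ vanishes on $Y\otimes S(j\lambda)_+$ and $Y\otimes DS(j\lambda)_+$, and inverts $a\colon Y\to Y\otimes S^\lambda$. Moreover, $t_pY\simeq\colim_n(Y\otimes S^{n\lambda})^{hC_p}$.
\item For finite $W$, the map $t_pY\otimes W\to t_p(Y\otimes\rho_p^*W)$ induced by $\eta_W$ is an equivalence.
\item If $p$ acts invertibly on $Y$, then $t_pY=0$. In general, $t_pY$ is $p$-local and $t_pY\simeq t_p(Y_{(p)})$. In particular, $t_qt_p=0$ for $q\neq p$.
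\end{enumerate}
\end{lemma}

\begin{proof}
The first assertions of (1) hold because $S(j\lambda)$ is a finite free $C_p$-complex. The formula follows, since $\colim_n(Y\otimes S^{n\lambda})_{hC_p}=0$. On underlying spectra, the map in (2) is a transformation of exact functors of the underlying spectrum of $W$, and it is an equivalence for $\Sph$. The first assertion of (3) is \cite[Lemma I.2.8]{NS18}. For the others, apply it to $Y/q$ with $q\ne p$, and to the cofibre of $Y\to Y_{(p)}$.
\end{proof}

\begin{defi}[{\cite[\S II.1, \S IV.2]{NS18}}]
A \emph{cyclotomic spectrum} is an object $X$ of $\calS^{B\T}$ with morphisms $\varphi_p\colon X\to t_pX$ for $p\in\Pi$. Cyclotomic spectra form a presentably symmetric monoidal stable $\infty$-category, the lax equaliser of $\id$ and $\prod_{p\in\Pi}t_p$. We denote it by $\CycSp$ in the integral setting with $\Pi$ the set of all primes, and by $\CycSp^\wedge_p$ in the $p$-complete setting.

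A \emph{cyclotomic ring} is an $\mathbb{E}_1$-algebra $A$ in cyclotomic spectra. We write $\Cyc(A)$ for its $\infty$-category of left modules, and $\Bor(A)$ for the $\infty$-category of left $A$-modules in $\calS^{B\T}$.
\end{defi}

\begin{nota}
For $Y\in\Bor(A)$, let $H_pY\in\Bor(A)$ be the $t_pA$-module $t_pY$, restricted along $\varphi_p\colon A\to t_pA$. Put $H=\prod_{p\in\Pi}H_p$. Note that $HY\simeq H_pY$ when $Y$ is $p$-local, and that the equivalence of Lemma~\ref{lem:tate}(2) is $A$-linear.
\end{nota}

\begin{pro}
\label{pro:leq}
The $\infty$-category $\Cyc(A)$ is the lax equaliser of $\id$ and $H$ on $\Bor(A)$. The forgetful functor $U\colon\Cyc(A)\to\Bor(A)$ is conservative and continuous, and there is a natural fibre sequence
\begin{equation}
\label{eq:maps}
\map_{\Cyc(A)}(X,Y)\to\map_{\Bor(A)}(X,Y)\xrightarrow{\ f\mapsto H(f)\varphi_X-\varphi_Yf\ }\map_{\Bor(A)}(X,HY).
\end{equation}
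The functor $z\colon\Bor(A)\to\Cyc(A)$ which equips a module with the zero Frobenius is continuous.
\end{pro}

\begin{proof}
The symmetric monoidal structure in \cite[Construction IV.2.1]{NS18} is obtained by forming the lax equaliser of $\infty$-operads. So a module over $A$ is an object $Y\in\Bor(A)$ with a map $(A,Y)\to(\prod t_pA,\prod t_pY)$ over $\varphi_A$, that is, with an $A$-linear map $Y\to HY$. The assertions about $U$ and \eqref{eq:maps} are \cite[Proposition II.1.5]{NS18}. Since the source leg $\id$ is continuous, a functor into the lax equaliser is continuous as soon as its composite with $U$ is; this is also the case $n=1$ of Ko's theorem on initially rigged $n$-inserters \cite{Ko25}. Finally, $Uz=\id$.
\end{proof}

We usually omit $U$ from the notation, and write $\partial$ for the boundary map of \eqref{eq:maps}.

\begin{example}
\label{eg:triv}
A ring spectrum $R$ gives a cyclotomic ring $R^{\triv}$, with trivial action and $\varphi_p=\eta_R$. Since $H$ vanishes on $M\otimes D\T_+$, the sequence \eqref{eq:maps} shows that the forgetful functor from $\Cyc(R^{\triv})$ to $R$-modules has right adjoint $M\mapsto z(M\otimes D\T_+)$. So this forgetful functor is strongly continuous. The counit is induced by $\epsilon\colon D\T_+\to\Sph$, the non-equivariant map given by evaluation at $1\in\T$.
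\end{example}

\section{Compact morphisms of cyclotomic modules}
\label{sec:compact}

Throughout this section, $A$ is a cyclotomic ring.

\subsection{Null classes of towers}

Fix $p\in\Pi$ and a compact sequence $(P_n)$ in $\Cyc(A)$.

\begin{defi}
A family of towers of spectra is \emph{uniformly pro-zero} if for every $n$ there is $m\geq n$ such that, in every tower of the family, the map from stage $m$ to stage $n$ is zero on all homotopy groups.

Let $\calY$ be a class of towers $\cdots\to Y_1\to Y_0$ in $\Bor(A)$. It is \emph{$\Cyc$-null} if the towers $\map_{\Cyc(A)}(P_n,zY_n)$ are uniformly pro-zero, and \emph{$\Bor$-null} if the towers $\map_{\Bor(A)}(P_n,Y_n)$ are uniformly pro-zero. It is \emph{admissible} if, up to equivalence, it is closed under tensoring with finite objects of $\calS^{B\T}$.
\end{defi}

Consider a family of fibre sequences of towers. If two of the three terms are uniformly pro-zero, then so is the third, by the long exact sequence.

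\begin{lemma}
\label{lem:null}
An admissible class $\calY$ is $\Cyc$-null if and only if it is $\Bor$-null. In this case, the class $H\calY$ of towers $(HY_n)$ is $\Bor$-null.
\end{lemma}

\begin{proof}
If $W$ is $S(j\lambda)_+$ or its dual, then $H(Y\otimes W)=0$. So \eqref{eq:maps} gives
\begin{equation}
\label{eq:free}
\map_{\Cyc(A)}(X,z(Y\otimes W))\simeq\map_{\Bor(A)}(X,Y\otimes W).
\end{equation}

Suppose that $\calY$ is $\Bor$-null. Given $n$, choose $m$ accordingly. Let $(Y_i)\in\calY$ and $g\colon P_{m+1}\to zY_{m+1}$. We have $zY_m\simeq\colim_jz(Y_m\otimes S(j\lambda)_+)$. As $P_m\to P_{m+1}$ is compact, the image of $g$ in $[P_m,zY_m]$ lifts to $[P_m,z(Y_m\otimes S(j\lambda)_+)]$ for some $j$. This lift vanishes at stage $n$, by \eqref{eq:free} and admissibility. Hence so does $g$. Since $\calY$ is closed under shifts, it is $\Cyc$-null.

Suppose that $\calY$ is $\Cyc$-null. Put $Y_n'=\prod_j(Y_n\otimes DS(j\lambda)_+)$. By \eqref{eq:free}, admissibility, and uniformity in $j$, the towers $(Y_n')$ form a $\Bor$-null class. As $Y_n\simeq\lim_j(Y_n\otimes DS(j\lambda)_+)$, there are fibre sequences of towers $Y_n\to Y_n'\to Y_n'$. So $\calY$ is $\Bor$-null.

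The last assertion follows from \eqref{eq:maps}.
\end{proof}

The next lemma supplies a null class. Its proof uses a direct sum in the manner of Emmanouil's characterisation of the Mittag-Leffler condition \cite{Emm96}.

\begin{lemma}
\label{lem:uniform}
For $Y\in\Bor(A)$, let $Y(n)=Y\otimes\rho_p^*S^{-n\lambda}$, regarded as a tower with transition maps $b=\rho_p^*a$. The class of these towers, for $p$-local $Y$, is $\Cyc$-null.
\end{lemma}

\begin{proof}
Let $Y$ be $p$-local. By Lemma~\ref{lem:tate}, we have an equivalence of towers $H(Y(n))\simeq H_pY\otimes S^{-n\lambda}$. In this tower and in $(Y(n))$, the transition maps are null on underlying spectra, so both have limit zero in $\Bor(A)$. By \eqref{eq:maps}, $\lim_n\map(X',zY(n))=0$ for every $X'\in\Cyc(A)$. Consequently,
\begin{equation}
\label{eq:shift}
(y_n)_n\mapsto(y_n-by_{n+1})_n\quad\text{is a bijection of }\prod_{n\geq0}[X',zY(n)].
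\end{equation}

Let $f\colon X\to X'$ be compact. We claim that there is $N$ such that $b^Ngf=0$ for all $p$-local $Y$ and all $g\colon X'\to zY(N)$. Otherwise, choose for every $N$ a $p$-local $Y_N$ and a morphism $g_N\colon X'\to zY_N(N)$ with $b^Ng_Nf\neq0$. Put $Y=\bigoplus_NY_N$, with inclusions $\iota_N$ and projections $\pr_N$. By \eqref{eq:shift}, there are $y_n\in[X',zY(n)]$ with $y_n-by_{n+1}=\iota_ng_n$.

For fixed $N$, the map \eqref{eq:shift} for $Y_N$ sends $(\pr_Ny_n)_n$ to the sequence with $g_N$ in position $N$ and zero elsewhere. The sequence $(b^Ng_N,\dots,bg_N,g_N,0,\dots)$ has the same image. Hence $\pr_Ny_0=b^Ng_N$. But $y_0f\colon X\to\bigoplus_NzY_N$ factors through a finite sum, so $b^Ng_Nf=0$ for large $N$. This proves the claim.

Apply the claim to $f\colon P_n\to P_{n+1}$, with $Y$ replaced by the shifts of $Y(n)$. It shows that $m=n+N+1$ has the required property.
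\end{proof}

\begin{pro}
\label{pro:double}
For every $n$ there is $m\geq n$ such that, for all $Y\in\Bor(A)$, the map
\[\map_{\Bor(A)}(P_m,H_pH_pY)\to\map_{\Bor(A)}(P_n,H_pH_pY)\]
is zero on homotopy groups. In particular, $\map_{\Bor(A)}(\colim P_n,H_pH_pY)=0$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:tate}(3), it suffices to consider $p$-local $Y$. The class $\calY$ in Lemma~\ref{lem:uniform} is admissible and $\Cyc$-null. So the class $H\calY$, which consists of the towers $(H_pY\otimes S^{-n\lambda})$, is $\Bor$-null by Lemma~\ref{lem:null}. It is also admissible, since $H_pY\otimes W\simeq H_p(Y\otimes\rho_p^*W)$ for finite $W$. A second application of Lemma~\ref{lem:null} shows that $HH\calY$ is $\Bor$-null. By Lemma~\ref{lem:tate}(1) and (3), this class consists of the constant towers with value $H_pH_pY$.
\end{proof}

\subsection{Infinitely many primes}

In the integral setting there is a second constraint, which comes from the product in the definition of $H$.

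\begin{pro}
\label{pro:primes}
In the integral setting, let $f\colon X\to z(A\otimes D\T_+)$ be a compact morphism in $\Cyc(A)$. Suppose that there are a class $x\in\pi_0X$ and an integer $d\neq0$ such that $\epsilon f(x)=d\cdot1$ in $\pi_0A$. Then $t_pA=0$ for all but finitely many $p\in\Pi$.
\end{pro}

\begin{proof}
By Lemma~\ref{lem:tate}(1), for each $p\in\Pi$ there is $m_p$ such that $\varphi_p(x)\in\pi_0t_pX$ comes from $\pi_0(X\otimes S^{m_p\lambda})^{hC_p}$. Put
\[Y_p=A_{(p)}\otimes S^{-(m_p+1)\lambda}\otimes\rho_p^*D\T_+,\qquad Y=\bigoplus_{p\in\Pi}Y_p.\]
Lemma~\ref{lem:tate} gives $HY_p\simeq H_pA\otimes D\T_+$. It also gives $HY\simeq\prod_pHY_p$, because $p$ acts invertibly on $\bigoplus_{q\neq p}Y_q$. Hence the morphisms
\[u_p=\varphi_p\otimes\id\colon A\otimes D\T_+\to HY_p\]
assemble to a morphism $u\colon A\otimes D\T_+\to HY$ in $\Bor(A)$.

The boundary $\partial u$ is a morphism $z(A\otimes D\T_+)\to\bigoplus_p\Sigma zY_p$, so $(\partial u)f$ factors through a finite sum. Its $p$-th component is $\partial(u_pf)$. Fix a prime $p\nmid d$ for which this component vanishes; this excludes only finitely many primes. By \eqref{eq:maps}, there is $v\colon X\to Y_p$ in $\Bor(A)$ with $u_pf=t_p(v)\varphi_p$.

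The group $C_p$ acts trivially on $\rho_p^*D\T_+$, so $w=\epsilon v\colon X\to A_{(p)}\otimes S^{-(m_p+1)\lambda}$ is $C_p$-equivariant. Evaluating the last equation at $x$ and applying $\epsilon$, we find
\[d=w^{tC_p}(\varphi_p(x))\quad\text{in }\pi_0t_pA.\]
By the choice of $m_p$, the right-hand side comes from $\pi_0(A_{(p)}\otimes S^{-\lambda})^{hC_p}$. Since $a$ is non-equivariantly null, we obtain $y\in\pi_0A_{(p)}^{hC_p}$ whose image in $\pi_0A_{(p)}$ is $0$ and whose image in $\pi_0t_pA$ is $d$. Right multiplication by $d-y$ is an endomorphism of the $C_p$-equivariant module $A_{(p)}$, and it is an equivalence on underlying spectra. So $d-y$ is a unit of the ring $\pi_0A_{(p)}^{hC_p}$. It maps to zero in the ring $\pi_0t_pA$, whence $t_pA=0$.
\end{proof}

\subsection{Constructing compact morphisms from Euler classes}
\label{sec:construct}

In this subsection, we assume that $t_pt_pA=0$ for all $p\in\Pi$, and that the set $F=\{p\in\Pi: t_pA\neq0\}$ is finite. Put $B=\prod_{p\in F}t_pA$. Then $HY$ is naturally a module over the ring $B$, and $t_pB=0$ for all $p\in\Pi$. In particular, $HH=0$.

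\begin{construct}
\label{con:E}
Let $\alpha\in\pi_0(t_pS^\lambda)^{h\T}$ be the image of $1$ under $t_p(a)$. Multiplication by $\alpha$ is the equivalence $t_p(a)$, so $\alpha$ is invertible in the graded ring $\bigoplus_{n\in\Z}\pi_0(t_pS^{n\lambda})^{h\T}$.

For $W\in\calS^{B\T}$ and $n\in\Z$, define a cyclotomic spectrum
\[E_n(W)=W\oplus\bigoplus_{p\in F}\rho_p^*W\otimes S^{n\lambda}\]
as follows. For $p\in F$, its Frobenius $\varphi_p$ is the composite
\[E_n(W)\to W\xrightarrow{\ \alpha^n\eta_W\ }t_p(\rho_p^*W\otimes S^{n\lambda})\to t_pE_n(W),\]
where the outer maps come from the direct sum. For $p\notin F$, it is zero.

Put $K=\T_+\otimes V$, $Z_{p,n}=\rho_p^*K\otimes S^{n\lambda}$, and $Z_n=\bigoplus_{p\in F}Z_{p,n}$. The maps $\id\oplus a\colon K\oplus Z_n\to K\oplus Z_{n+1}$ define a sequence of cyclotomic spectra $E_n(K)$. Let
\[P_n=A\otimes E_n(K)\in\Cyc(A),\qquad n\geq0.\]
\end{construct}

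The shape of $E_0(\T_+)$ is that of the first weights of the reduced topological Hochschild homology of $\Sph[t]$, which corepresents $\mathrm{TR}$; see \cite{BM15,McC21}. The twist by $S^{n\lambda}$ will allow us to do without the remaining weights.

\begin{lemma}
\label{lem:generator}
The colimit of $(P_n)$ is $A\otimes zK$, and its shifts generate $\Cyc(A)$ under colimits.
\end{lemma}

\begin{proof}
As $t_pK=0$ for all $p$, the projections define compatible morphisms of cyclotomic spectra $E_n(K)\to zK$. They form a colimit cone, because $a$ is non-equivariantly null. By \eqref{eq:maps}, $\map(A\otimes zK,Y)$ is the fibre of $DV\otimes\varphi_Y$. If it vanishes, then $\varphi_Y$ is an equivalence, so $Y\simeq HY\simeq HHY=0$.
\end{proof}

The next lemma is the familiar relation between Tate vanishing and nilpotence of Euler classes; compare \cite{MNN19}.

\begin{lemma}
\label{lem:nilpotent}
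There is $N\geq1$ such that $1\otimes a^N\colon Z_{p,n}\to B\otimes Z_{p,n+N}$ is null in $\calS^{B\T}$, for all $p\in F$ and $n\in\Z$.
\end{lemma}

\begin{proof}
We have $\colim_N(B\otimes V\otimes S^{N\lambda})^{hC_p}\simeq t_pB\otimes V=0$. Since $V$ is compact, $1\otimes a^N\colon V\to B\otimes V\otimes S^{N\lambda}$ is $C_p$-equivariantly null for large $N$. Induce from $C_p$ to $\T$, and tensor with $S^{n\lambda}$. This gives the map in question, because $\rho_p^*\T_+=(\T/C_p)_+$. As $F$ is finite, one $N$ works for all $p\in F$.
\end{proof}

\begin{pro}
\label{pro:compact}
For every $n\geq0$, the morphism $P_n\to P_{n+N}$ is compact.
\end{pro}

\begin{proof}
For $Y\in\Cyc(A)$, the spectrum $\map(P_n,Y)$ is the fibre of the map
\[\map_\T(K\oplus Z_n,Y)\to\map_\T(K\oplus Z_n,HY)\]
in \eqref{eq:maps} for the sphere. Let $G_n(Y)$ be the fibre of its composite with the restriction to $\map_\T(K,HY)$. We obtain a fibre sequence
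\begin{equation}
\label{eq:G}
\map(P_n,Y)\to G_n(Y)\to\map_\T(Z_n,HY),
\end{equation}
natural in $Y$ and $n$.

We claim that $G_n\colon\Cyc(A)\to\Sp$ is continuous. It maps to the continuous functor $\map_\T(K,Y)\simeq DV\otimes Y$. The fibre of this map is the sum, over $p\in F$, of the fibres of
\[\map_\T(Z_{p,n},Y)\to\map_\T(K,t_pY),\qquad g\mapsto t_p(g)\alpha^n\eta_K.\]
By adjunction and the definition of $\eta$, this is the canonical map
\[(DV\otimes Y\otimes S^{-n\lambda})^{hC_p}\to(DV\otimes Y\otimes S^{-n\lambda})^{tC_p}\simeq DV\otimes t_pY.\]
Its fibre $(DV\otimes Y\otimes S^{-n\lambda})_{hC_p}$ is continuous in $Y$. In the $p$-complete setting, the factor $DV$ makes the completions irrelevant. This proves the claim.

Now fix a filtered diagram $(Y_\beta)$ with colimit $Y$. For a functor $G\colon\Cyc(A)\to\Sp$, let $\delta(G)$ be the cofibre of $\colim G(Y_\beta)\to G(Y)$. By \eqref{eq:G} and the claim,
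\[\delta(\map(P_n,-))\simeq\Sigma^{-1}\delta(\map_\T(Z_n,H-)),\]
compatibly in $n$. Since $H$ takes values in $B$-modules, Lemma~\ref{lem:nilpotent} shows that the natural transformation $\map_\T(Z_{n+N},H-)\to\map_\T(Z_n,H-)$ is null. So $\delta(\map(P_{n+N},-))\to\delta(\map(P_n,-))$ is null. Hence the restriction to $P_n$ of any morphism $P_{n+N}\to Y$ factors through some $Y_\beta$.
\end{proof}

\begin{pro}
\label{pro:trace}
If $A$ is an $\mathbb{E}_\infty$-algebra, then $P_n\to P_{n+2N}$ is trace-class for every $n\geq0$.
\end{pro}

\begin{proof}
Put $m=n+N$. As an object of $\calS^{B\T}$, $E_{-m}(DK)$ is dual to $E_m(K)$. Consider the coevaluation, and the evaluation restricted along the transition map:
\[c\colon\Sph\to E_{-m}(DK)\otimes E_m(K),\qquad e\colon E_n(K)\otimes E_{-m}(DK)\to\Sph\to A.\]
We check that both commute up to homotopy with $\varphi_p$, for $p\in F$. Since $\eta$ is monoidal, the Frobenius $\varphi_p$ of $E_i(W)\otimes E_j(W')$ is the projection to $W\otimes W'$, followed by $\alpha^{i+j}\eta_{W\otimes W'}$, with values in $t_p$ of the summand $\rho_p^*(W\otimes W')\otimes S^{(i+j)\lambda}$.

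The components of $c$ are $\coev_K$ and the maps $\rho_q^*\coev_K$ for $q\in F$. The functor $t_p$ annihilates $DK\otimes K$, and also $\rho_q^*(DK\otimes K)$ for $q\neq p$, because $C_p$ acts freely on $\T$ and on $\T/C_q$. Hence
\[t_p(c)\,\eta_\Sph\simeq t_p(\rho_p^*\coev_K)\,\eta_\Sph\simeq\eta_{DK\otimes K}\,\coev_K\simeq\varphi_p\,c.\]

The components of $e$ are induced by $\ev_K$ and by the pairings $Z_{q,n}\otimes DZ_{q,m}\to\Sph$ adjoint to $a^N$. By naturality of $\eta$, the map $t_p(e)\varphi_p$ is the projection to $K\otimes DK$, followed by $\ev_K$ and the unit of $t_pA$. The map $\varphi_pe$ is the sum of this with the composites $Z_{q,n}\otimes DZ_{q,m}\to\Sph\to t_pA$. These composites are null by Lemma~\ref{lem:nilpotent}.

For $p\notin F$, the functor $H_p$ is zero. So, by \eqref{eq:maps}, the $A$-linear extensions of $c$ and $e$ lift to morphisms $A\to Q\otimes_AP_m$ and $P_n\otimes_AQ\to A$ in $\Cyc(A)$, where $Q=A\otimes E_{-m}(DK)$. They determine a trace-class morphism $g_n\colon P_n\to P_{n+N}$. By the triangle identity, the transition morphism has the form $g_n+k_n$ with $Uk_n=0$.

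By \eqref{eq:maps}, $k_{n+N}=\partial u$ for some $u$, and so $k_{n+N}k_n=\partial(u\circ Uk_n)=0$. Therefore $(g_{n+N}+k_{n+N})(g_n+k_n)$ lies in the ideal of trace-class morphisms.
\end{proof}

\section{Dualisability results for cyclotomic spectra and their modules}
\label{sec:results}

\subsection{\texorpdfstring{$\Cyc(A)$}{Cyc(A)}}

\begin{theorem}
\label{thm:main}
Let $A$ be a cyclotomic ring, in the integral or the $p$-complete setting. The following are equivalent.
\begin{enumerate}
\item $\Cyc(A)$ is dualisable.
\item $t_pt_pA=0$ for all $p\in\Pi$, and $t_pA=0$ for all but finitely many $p\in\Pi$.
\end{enumerate}
If $A$ is an $\mathbb{E}_\infty$-algebra, they are also equivalent to:
\begin{enumerate}[start=3]
\item $\Cyc(A)$ is locally rigid.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1), and let $p\in\Pi$. The objects $X\in\Cyc(A)$ with $\map_{\Bor(A)}(X,H_pH_pA)=0$ are closed under colimits. They include the exhaustible objects by Proposition~\ref{pro:double}, so they include all objects by Theorem~\ref{thm:dualisable}. Taking $X=zH_pH_pA$, we get $t_pt_pA=0$.

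The second part of (2) is vacuous in the $p$-complete setting. In the integral setting, Theorem~\ref{thm:dualisable} expresses $z(A\otimes D\T_+)$ as a filtered colimit of objects $X_\alpha$ whose structure maps are compact. The map $\epsilon\colon\pi_0(A\otimes D\T_+)\to\pi_0A$ is surjective, and a preimage of $1$ lifts to some $\pi_0X_\alpha$. Now apply Proposition~\ref{pro:primes} with $d=1$.

Assume (2). By Lemma~\ref{lem:generator} and Proposition~\ref{pro:compact}, the sequence $(P_{2Nk})_{k\geq0}$ of Construction~\ref{con:E} is compact, and the shifts of its colimit generate $\Cyc(A)$. This gives (1). In the commutative case, Proposition~\ref{pro:trace} and Lemma~\ref{lem:locrig} give (3). Finally, (3) implies (1) by definition.
\end{proof}

\subsection{\texorpdfstring{$\CycSp$ and $\CycSp^\wedge_p$}{CycSp and its p-completion}}

The Segal conjecture for $C_p$, proved by Lin and Gunawardena \cite{Lin80,AGM85}, states that $\Sph\to\Sph^{tC_p}$ is a $p$-completion. By Lemma~\ref{lem:tate}(2), $\eta_W$ is then an equivalence whenever $W$ is finite and its underlying spectrum is $p$-power torsion. For such $W$, we get
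\begin{equation}
\label{eq:segal}
W\simeq t_pt_p(\rho_p^*\rho_p^*W).
\end{equation}
Taking $W=\Sph/p$, we see from Theorem~\ref{thm:main} that $\Cyc(\Sph)$ is not dualisable whenever $\Pi$ is non-empty. More is true in the two main cases.

\begin{theorem}
\label{thm:sphere}
Every exhaustible object of $\CycSp$ or of $\CycSp^\wedge_p$ is zero.

Consequently, neither has a non-zero compact object, and every strongly continuous functor from a dualisable $\infty$-category to either of them is zero.
\end{theorem}

\begin{proof}
Let $(P_n)$ be a compact sequence with colimit $P$. By Example~\ref{eg:triv}, its transition maps are compact in $\calS$. So each $P_m\to P_{m+1}$ factors non-equivariantly through a compact object $C_m$ of $\calS$.

Let $p\in\Pi$. The sequence $(P_n/p)$ is also compact. Given $n$, choose $m$ as in Proposition~\ref{pro:double} for this sequence. By \eqref{eq:segal}, the object $C_m/p\otimes D\T_+$ has the form $t_pt_pY$. Equivariant maps to it are non-equivariant maps to $C_m/p$. So the composite $P_n/p\to P_m/p\to C_m/p$ is null in $\calS$, and hence so is $P_n/p\to P_{m+1}/p$. It follows that $P/p=0$. This finishes the $p$-complete case.

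In $\CycSp$, we have shown that $P$ is rational. Suppose that $P\neq0$. After a shift, there are $n$ and $x\in\pi_0P_n$ whose image in $\pi_0P$ is not torsion. Its image in the homotopy of the finite spectrum $C_{n+1}$ is not torsion either, so some map $C_{n+1}\to\Sph$ sends it to an integer $d\neq0$. The composite $P_{n+1}\to C_{n+1}\to\Sph$ is adjoint to a morphism $P_{n+1}\to z(D\T_+)$, whose restriction to $P_n$ is compact. By Proposition~\ref{pro:primes}, $\Sph^{tC_p}=0$ for almost all $p$, which is false.

For the consequences, note that compact objects are exhaustible, and that strongly continuous functors preserve exhaustible objects.
\end{proof}

\subsection{\texorpdfstring{$\Cyc(\THH(R))$ and $\Cyc(R^{\triv})$}{Cyc(THH(R)) and Cyc(R triv)}}

We now evaluate the criterion. In the $p$-complete setting, cyclotomic rings are tacitly replaced by their $p$-completions.

\begin{theorem}
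\label{thm:examples}
In the $p$-complete setting, the following hold.
\begin{enumerate}
\item Let $R$ be a ring spectrum such that $R/p\to L_1R/p$ has bounded above fibre. If a cyclotomic ring $A$ receives a $\T$-equivariant ring map from $R$ with the trivial action, then $\Cyc(A)$ is dualisable.
\item The $\infty$-category $\Cyc(A)$ is locally rigid for $A=\Z^{\triv}$, $ko^{\triv}$, $ku^{\triv}$, and for $A=\THH(R)$, where $R$ is any $\mathbb{E}_\infty$-algebra over $\Z$.
\item Let $R$ be a connective $\mathbb{E}_\infty$-ring with $L_{K(2)}R\neq0$, such as $MU$ or $\mathit{tmf}$. Then neither $\Cyc(\THH(R))$ nor $\Cyc(R^{\triv})$ is dualisable.
\end{enumerate}
In the integral setting with $\Pi$ infinite, neither $\Cyc(\THH(\Z))$ nor $\Cyc(\Z^{\triv})$ is dualisable.
\end{theorem}

\begin{proof}
Vanishing after $p$-completion is vanishing modulo $p$, so we may use uncompleted Tate constructions. Put $\tau X=(X^{hC_p})^{tC_p}$. This functor is exact and lax monoidal, and there is a ring map $\tau A\to(A^{tC_p})^{tC_p}$. By the Tate orbit lemma, this map is an equivalence when $A$ is bounded below. By the Tate fixpoint lemma, $\tau X=0$ when $X$ is bounded above. See \cite[Lemmas I.2.1 and I.2.2]{NS18}.

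For (1), it suffices to show that $\tau(R/p)=0$, and hence that $\tau(L_1R/p)=0$. The spectrum $Y=(L_1R/p)^{hC_p}$ is $K(1)$-local. So $Y^{tC_p}$ is $L_1$-local, and it is $K(1)$-acyclic by Tate vanishing \cite{HS96}. Thus it is rational. It is also annihilated by $p^2$, so it is zero.

The hypothesis of (1) holds for $\Z$, $ko$, and $ku$. It holds for $K(\Z)$ by the Lichtenbaum--Quillen conjecture in Waldhausen's form \cite{Wal84}, which is a theorem by \cite{Tho85,Voe11}. The trace gives a $\T$-equivariant ring map $K(\Z)\to\THH(\Z)\to\THH(R)$. So (2) follows from (1) and Theorem~\ref{thm:main}.

For (3), the chromatic Nullstellensatz \cite{BSY22} provides an $\mathbb{E}_\infty$-map from $R$ to a Lubin--Tate theory $E$ of height $2$ over an algebraically closed field $k$. We have equivariant ring maps $\THH(R)\to R\to E$, with trivial action on $R$ and $E$. Since $\THH(R)$ and $R$ are connective, it suffices to prove that $\tau E/p\neq0$. By Lemma~\ref{lem:tate}(1) and the Thom isomorphism,
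\[\pi_0\tau E\cong\bigl(E_0[[t]]/[p^2](t)\bigr)\bigl[[p](t)^{-1}\bigr].\]
If $\tau E/p=0$, then $[p^2](t)$ divides a power of $[p](t)$ in the unique factorisation domain $(E_0/p)[[t]]=k[[u_1,t]]$. In this ring, $[p](t)=t^pg(t)$, where we may choose $u_1=g(0)$, and $u_1$ does not divide $[p](t)$. Then $[p^2](t)=[p](t)^p\,h$, where $h=g([p](t))$ is a non-zero non-unit congruent to $u_1$ modulo $[p](t)$. A prime factor of $h$ must divide $[p](t)$, and therefore also $u_1$. So $u_1$ divides $[p](t)$, a contradiction.

For the last assertion, $\Z^{tC_p}\neq0$ for every $p$, and there is an equivariant ring map $\THH(\Z)\to\Z$. So the second condition in Theorem~\ref{thm:main}(2) fails for both rings.
\end{proof}

\subsection{\texorpdfstring{$\Cyc(\Fp^{\triv})$}{Cyc(Fp triv)}}

Dualisability cannot be replaced by compact generation in Theorem~\ref{thm:main}. The proof below uses the dimension count from Mathew's treatment of Kaledin's degeneration theorem \cite{Mat20}. Its last step follows Ramzi's argument for localising motives \cite{Ram26}.

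\begin{theorem}
\label{thm:Fp}
Let $p\in\Pi$. Then $\Cyc(\Fp^{\triv})$ is locally rigid, but not compactly generated.
\end{theorem}

\begin{proof}
Write $k=\Fp$. The $\infty$-category in question is the same in both settings. It is locally rigid by Theorem~\ref{thm:examples}(1) and Theorem~\ref{thm:main}.

We first identify $Hk=k^{tC_p}$. The circle bundle $BC_p\to B\T$ has Euler class zero modulo $p$. By the Gysin sequence, Connes' operator for the residual action on $k^{hC_p}$ maps $H^{2i+1}(BC_p;k)$ isomorphically to $H^{2i}(BC_p;k)$. Inverting the generator $t\in H^2(B\T;k)$, we see that it maps $\pi_{2i-1}Hk$ isomorphically to $\pi_{2i}Hk\cong k$ for all $i\in\Z$. Choose a $k$-linear map $Hk\to\prod_i\Sigma^{2i}k$ which is an isomorphism on even homotopy groups. Its adjoint commutes with Connes' operator, so it is an equivalence
\begin{equation}
\label{eq:Hk}
Hk\simeq\prod_{i\in\Z}\Sigma^{2i}k\otimes D\T_+\quad\text{in }\Bor(k).
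\end{equation}

Let $P$ be a compact object. By Example~\ref{eg:triv}, $\pi_*P$ is finite-dimensional. Let $P^*$ be the $k$-linear dual, and $M=\map_{\Bor(k)}(P,k)=(P^*)^{h\T}$. Then $M/t\simeq P^*$, and $\pi_*M$ is a finitely generated graded $k[t]$-module. If it has $r$ free and $s$ torsion cyclic summands, then $\dim\pi_*P=r+2s$.

By compactness and \eqref{eq:free},
\[\map_{\Cyc(k^{\triv})}(P,zk)\simeq\colim_j\map_{\Bor(k)}(P,k\otimes S(j\lambda)_+).\]
This spectrum is bounded below, since $S(j\lambda)_+$ is built from cells $\Sigma^{2i}\T_+$ with $i\geq0$, and $\map_{\Bor(k)}(P,k\otimes\T_+)\simeq\Sigma P^*$. By \eqref{eq:maps} and \eqref{eq:Hk}, we obtain a map $M\to\prod_i\Sigma^{2i}P^*$ which is an isomorphism on $\pi_j$ for $j\ll0$. For such $j$, the dimension of $\pi_j\oplus\pi_{j-1}$ is $r$ on the left and $\dim\pi_*P$ on the right. Hence $s=0$, and $\pi_*M\to\pi_*P^*$ is surjective. It follows that $P^*$, and so $P$, is equivalent in $\Bor(k)$ to a finite sum of shifts of $k$ with the trivial action.

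Thus $\pi_*X^{h\T}\to\pi_*X$ is surjective for every compact $X$, and therefore for every filtered colimit $X$ of compact objects. It is not surjective for $X=z(k\otimes\T_+)$, where $X^{h\T}\simeq\Sigma k$.
\end{proof}

\section{Genuine cyclotomic spectra}
\label{sec:genuine}

The arguments so far rest on the fibre sequence \eqref{eq:maps}, which is not available for unbounded genuine cyclotomic spectra. Instead, we pass to an $\infty$-category on which the geometric fixed point functors become invertible.

\subsection{Inverting geometric fixed points}

\begin{nota}
Let $\Pi$ be a non-empty set of primes, and let $M$ be the multiplicative monoid it generates. Let $\calD$ be the $\infty$-category of genuine $\T$-spectra, localised at the maps which are equivalences on $C_n$-fixed points for all $n\in M$. It is compactly generated by the orbits $(\T/C_n)_+$ with $n\in M$.

The monoid $M$ acts on $\calD$ through the geometric fixed point functors $\Phi_n$, where $\T/C_n$ is identified with $\T$. We write $\Phi^{C_n}Z$ for the underlying spectrum of $\Phi_nZ$. The functors $\Phi^{C_n}$ are continuous and jointly conservative. Each $\Phi_n$ has a fully faithful right adjoint $r_n$, and $\Phi^{C_d}r_nZ$ is $\Phi^{C_{d/n}}Z$ if $n\mid d$, and zero otherwise. In particular, $r_n$ is continuous. See \cite[\S II.2]{NS18}.

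Put $\CycSp^{\gen}_\Pi=\calD^{hM}$. For the set of all primes, this is the $\infty$-category of genuine cyclotomic spectra of \cite[\S II.3]{NS18}. For $\Pi=\{p\}$, it is that of genuine $p$-cyclotomic spectra, with $\T$-action as in \cite{BM15}.
\end{nota}

\begin{construct}
Let $\Gamma\subset\mathbb{Q}_{>0}$ be the group generated by $M$, ordered by $g\leq h$ when $h/g\in M$. Let $\calD_\infty$ be the limit of the diagram $(\Gamma,\leq)^{\mathrm{op}}\to BM\to\mathrm{Pr}^{L}$ given by the action on $\calD$. Its objects are families $(X_g)_{g\in\Gamma}$ with coherent equivalences $\Phi_nX_{ng}\simeq X_g$.

The projection $X\mapsto X_g$ has a right adjoint $s_g$, determined by $(s_gZ)_{ng}=r_nZ$ for $n\in M$. So the projection is strongly continuous. Call $Z\in\calD$ \emph{free} if $\Phi^{C_d}Z=0$ for all $d>1$. The formula for $\Phi^{C_d}r_n$ shows that
\begin{equation}
\label{eq:support}
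(s_gZ)_h=0\quad\text{if $Z$ is free and $g\not\leq h$.}
\end{equation}
\end{construct}

\begin{lemma}
\label{lem:unroll}
If $\CycSp^{\gen}_\Pi$ is dualisable, then so is $\calD_\infty$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts freely on the nerve of $(\Gamma,\leq)^{\mathrm{op}}$, and the quotient is the nerve of $BM$. Hence $\CycSp^{\gen}_\Pi\simeq\calD_\infty^{h\Gamma}$. The forgetful functor $J\colon\calD_\infty^{h\Gamma}\to\calD_\infty$ is continuous, and has a left adjoint $I$ with $JI\simeq\bigoplus_{g\in\Gamma}g$. So the identity of $\calD_\infty$ is a retract of $JI$.

This persists after tensoring with any presentable stable $\infty$-category $\calE$. For $X,Y\in\calD_\infty\otimes\calE$, it exhibits $\map(X,Y)$ as a retract of $\map(IX,IY)$, compatibly with continuous functors $\calE\to\calE'$. So condition (4) of Theorem~\ref{thm:dualisable} passes from $\calD_\infty^{h\Gamma}$ to $\calD_\infty$.
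\end{proof}

\subsection{\texorpdfstring{$\CycSp^{\gen}_\Pi$}{Genuine CycSp}}

Fix $p\in\Pi$. The following lemma adapts an argument of Drinfeld and Gaitsgory \cite{DG15} for compact objects on stacks which are not quasi-compact.

\begin{lemma}
\label{lem:deep}
Let $f\colon X\to X'$ be a compact morphism in $\calD_\infty$. There is $k\geq0$ such that $[X'_{p^k},Z]\to[X_{p^k},Z]$ is zero for every free $Z\in\calD$.
\end{lemma}

\begin{proof}
Otherwise, choose for every $k$ a free $Z_k$ and a morphism $g_k\colon X'\to s_{p^k}Z_k$ with $g_kf\neq0$. By \eqref{eq:support}, for each $h$, only finitely many of the objects $(s_{p^k}Z_k)_h$ are non-zero. Mapping spectra in $\calD_\infty$ are limits of mapping spectra in $\calD$, so $\bigoplus_ks_{p^k}Z_k$ is also the product of its summands. The $g_k$ therefore assemble to a morphism into this sum. Its composite with $f$ factors through a finite sum, a contradiction.
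\end{proof}

\begin{theorem}
\label{thm:genuine}
For every non-empty set of primes $\Pi$, the $\infty$-category $\CycSp^{\gen}_\Pi$ is not dualisable.
\end{theorem}

\begin{proof}
For $X\in\calD_\infty$, let $\ell(X)$ be the underlying spectrum of $X_1$. The functor $X\mapsto\ell(X/p)$ is continuous, and it does not vanish on $s_1(\T_+)$. By Lemma~\ref{lem:unroll} and Theorem~\ref{thm:dualisable}, it suffices to show that it vanishes on exhaustible objects. For this, let
\[X^0\xrightarrow{f_1}X^1\xrightarrow{f_2}X^2\xrightarrow{f_3}X^3\]
be the reduction modulo $p$ of three composable compact morphisms. We show that $\ell(f_3f_2f_1)$ is null.

Choose $k$ for $f_2$ as in Lemma~\ref{lem:deep}, and put $C=C_{p^k}$. The projection $X\mapsto X_{p^k}$ preserves compact morphisms. So $(f_1)_{p^k}$ and $(f_3)_{p^k}$ factor through compact objects $L$ and $L'$ of $\calD$ respectively, each of which is a reduction modulo $p$. Let $g$ be the composite
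\[L\to X^1_{p^k}\xrightarrow{f_2}X^2_{p^k}\to L'.\]
The object $L'\otimes DS(j\lambda)_+$ is free. By the choice of $k$, the composite of $g$ with $L'\to L'\otimes DS(j\lambda)_+$ is null for every $j$.

Now restrict to genuine $C$-spectra, where $L$ and $L'$ remain compact. The Segal conjecture for $p$-groups \cite{Car84} states that the map from the genuine $C$-sphere to its Borel completion is an equivalence modulo $p$. Since $L'$ is the reduction modulo $p$ of a dualisable object, we get
\[L'\simeq\lim_j\bigl(L'\otimes DS(j\lambda)_+\bigr).\]
The groups of $C$-maps $[\Sigma L,L'\otimes DS(j\lambda)_+]$ are finitely generated and annihilated by $p^2$. So they are finite, and their $\lim^1$ vanishes. By the Milnor sequence, $g$ is null as a map of genuine $C$-spectra. Finally, $\ell(X)\simeq\Phi^CX_{p^k}$ naturally in $X$, so $\ell(f_3f_2f_1)$ factors through the null map $\Phi^Cg$.
\end{proof}

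\begin{thebibliography}{BHLS23}

\bibitem[AGM85]{AGM85} J. F. Adams, J. H. Gunawardena, and H. Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology 24 (1985).

\bibitem[BM15]{BM15} A. J. Blumberg and M. A. Mandell, \emph{The homotopy theory of cyclotomic spectra}, Geom. Topol. 19 (2015).

\bibitem[BHLS23]{BHLS23} R. Burklund, J. Hahn, I. Levy, and T. M. Schlank, \emph{$K$-theoretic counterexamples to Ravenel's telescope conjecture}, arXiv:2310.17459.

\bibitem[BSY22]{BSY22} R. Burklund, T. M. Schlank, and A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem[Car84]{Car84} G. Carlsson, \emph{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. 120 (1984).

\bibitem[CMM21]{CMM21} D. Clausen, A. Mathew, and M. Morrow, \emph{$K$-theory and topological cyclic homology of henselian pairs}, J. Amer. Math. Soc. 34 (2021).

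\bibitem[DG15]{DG15} V. Drinfeld and D. Gaitsgory, \emph{Compact generation of the category of D-modules on the stack of $G$-bundles on a curve}, Camb. J. Math. 3 (2015).

\bibitem[Efi24]{Efi24} A. I. Efimov, \emph{$K$-theory and localizing invariants of large categories}, arXiv:2405.12169.

\bibitem[Efi25]{Efi25} A. I. Efimov, \emph{Rigidity of the category of localizing motives}, arXiv:2510.17010.

\bibitem[Emm96]{Emm96} I. Emmanouil, \emph{Mittag-Leffler condition and the vanishing of $\varprojlim^1$}, Topology 35 (1996).

\bibitem[HS96]{HS96} M. Hovey and H. Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. 124 (1996).

\bibitem[Ko25]{Ko25} J. Ko, \emph{Limits of $(\infty,1)$-categories with structure and their lax morphisms}, arXiv preprint, May 2025.

\bibitem[KNP24]{KNP24} A. Krause, T. Nikolaus, and P. P\"utzst\"uck, \emph{Sheaves on manifolds}, lecture notes, 2024.

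\bibitem[Lin80]{Lin80} W.-H. Lin, \emph{On conjectures of Mahowald, Segal and Sullivan}, Math. Proc. Cambridge Philos. Soc. 87 (1980).

\bibitem[Mat20]{Mat20} A. Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. 24 (2020).

\bibitem[MNN19]{MNN19} A. Mathew, N. Naumann, and J. Noel, \emph{Derived induction and restriction theory}, Geom. Topol. 23 (2019).

\bibitem[McC21]{McC21} J. McCandless, \emph{On curves in $K$-theory and $\mathrm{TR}$}, arXiv:2102.08281.

\bibitem[NS18]{NS18} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Ram24a]{Ram24a} M. Ramzi, \emph{Dualizable presentable $\infty$-categories}, arXiv:2410.21537.

\bibitem[Ram24b]{Ram24b} M. Ramzi, \emph{Locally rigid $\infty$-categories}, arXiv:2410.21524.

\bibitem[Ram26]{Ram26} M. Ramzi, \emph{$\mathrm{Mot}^{\mathrm{loc}}$ is not compactly generated}, arXiv:2608.10681.

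\bibitem[Tho85]{Tho85} R. W. Thomason, \emph{Algebraic $K$-theory and \'etale cohomology}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem[Voe11]{Voe11} V. Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).

\bibitem[Wal84]{Wal84} F. Waldhausen, \emph{Algebraic $K$-theory of spaces, localization, and the chromatic filtration of stable homotopy}, in Algebraic Topology, Aarhus 1982, Lecture Notes in Math. 1051, Springer, 1984.

\end{thebibliography}

\end{document}
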